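\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,times}
\usepackage{tikz}
\usetikzlibrary{patterns}
\usepackage[top=1in, bottom=1in, left=0.9in, right=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\n}{\nabla}

\begin{document}

\title[Energy Equality at the First Time of Blowup]{A Short Proof of Energy Equality for the Navier--Stokes Equations at the First Time of Blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leslie and Shvydkoy found $L^qL^p$ conditions under which a solution of the three-dimensional Navier--Stokes equations keeps its energy balance at the first time of blowup. We prove their theorem using only Duhamel's formula and an interpolation inequality, with no reference to partial regularity or to the singularity set. The argument covers the larger range $\frac2p+\frac2q\le1$, $p>2$, and applies to Type-I blowup as well.
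\end{abstract}

\maketitle

\section{Introduction}

We study the Navier--Stokes system on $\R^3\times[0,T]$,
\begin{equation}\label{e:NSE}
\partial_t u+u\cdot\n u-\nu\Delta u=-\n\pi,\qquad \n\cdot u=0,
\end{equation}
with viscosity $\nu>0$. The pressure is written $\pi$, so that $p$ is free to denote an exponent. Throughout, $\|\cdot\|_p$ is the norm of $L^p(\R^3)$ and $L^qL^p=L^q(0,T;L^p(\R^3))$.

Regular solutions obey the energy equality
\begin{equation}\label{e:ee}
\|u(t)\|_2^2+2\nu\int_0^t\|\n u(s)\|_2^2\,ds=\|u(0)\|_2^2 .
\end{equation}
For the weak solutions constructed by Leray \cite{Leray}, only the inequality ``$\le$'' is known in general. This is so even when $t$ is the first time at which regularity is lost.

We recall some of the known sufficient conditions. Prodi \cite{Prodi} and Lions \cite{Lions} obtained \eqref{e:ee} for $u\in L^4L^4$, and Shinbrot \cite{Shinbrot} for $u\in L^qL^p$ with $\frac2p+\frac2q\le1$ and $p\ge4$. When $p<4$, interpolation with $L^2L^6$ leads back to $L^4L^4$ under the more demanding condition $\frac3p+\frac1q\le1$; see \cite{BY}. There are also criteria in Besov spaces, due to Cheskidov, Constantin, Friedlander and Shvydkoy \cite{CCFS} and to Cheskidov and Luo \cite{CL}, and criteria on the pressure, due to Kukavica \cite{Kukavica} and to Wang, Wei and Ye \cite{WWY}. The last paper also reviews recent pressure criteria at the first time of blowup.

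Leslie and Shvydkoy showed that at the first time of blowup one can go well beyond the line $\frac3p+\frac1q=1$. Their main result \cite[Theorem 1.1]{LS} states that a suitable weak solution $u\in C_w([0,T];L^2)\cap L^2H^1$ which is regular on $[0,T)$ satisfies \eqref{e:ee} on $[0,T]$, provided that $u\in L^qL^p$ and one of the following holds:\footnote{The bound $p\ge2$ in \eqref{e:LS3} is not displayed in the statement of \cite[Theorem 1.1]{LS}, but it is in force throughout the proof. See \cite[Sections 3.3--3.4]{LS}, where $p,q\ge2$ and the boundary curve ends at $L^\infty L^2$. Neither that proof nor ours concerns $p<2$.}
\begin{subequations}\label{e:LS}
\begin{align}
\frac2p+\frac2q&\le1, && 3\le q\le p,\label{e:LS1}\\
\frac2p+\frac2q&<1, && 3\le p<q,\label{e:LS2}\\
\frac7p-\frac6{p^2}+\frac2q&<2, && 2\le p<3.\label{e:LS3}
\end{align}
\end{subequations}
Their proof starts from the Caffarelli--Kohn--Nirenberg theorem \cite{CKN}. It covers the singularity set by cylinders, inserts the associated cutoff into the local energy equality, controls the errors with a summation lemma, and optimizes the time scale of the cylinders. The same method is used in the sequel \cite{LS2}.

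In this note we give a direct proof which needs none of these steps. It does not use suitability, and it replaces the three conditions by a single weaker one.

\begin{theorem}\label{t:main}
Let $u\in C_w([0,T];L^2)\cap L^2H^1$ be a weak solution of \eqref{e:NSE} which is regular on $[0,T)$. If $u\in L^qL^p$ with
\begin{equation}\label{e:pq}
\frac2p+\frac2q\le1,\qquad 2<p\le\infty,
\end{equation}
then \eqref{e:ee} holds for every $t\in[0,T]$.
\end{theorem}

Theorem \ref{t:main} contains the theorem of \cite{LS}. Conditions \eqref{e:LS1} and \eqref{e:LS2} plainly imply \eqref{e:pq}. Condition \eqref{e:LS3} can be written as
\[
\frac2q<\Big(1-\frac2p\Big)\Big(2-\frac3p\Big),
\]
and the last factor lies in $(0,1)$ when $2\le p<3$. Hence it too implies \eqref{e:pq}. The regions are compared in Figure \ref{fig}; among the added points is $L^6L^3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=10cm,y=10cm]
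\fill[gray!30] (0,0)--(0,0.5)--(0.25,0.25)--(0.3333,0)--cycle;
\fill[pattern=north east lines] (0.25,0.25)
  --plot[domain=0.3333:0.5] (\x,{(1-2*\x)*(2-3*\x)/2})--(0.3333,0)--cycle;
\draw[dotted,thick] plot[domain=0.3333:0.5] (\x,{(1-2*\x)*(2-3*\x)/2});
\draw[->] (0,0)--(0.6,0) node[right]{$1/p$};
\draw[->] (0,0)--(0,0.56) node[above]{$1/q$};
\draw[very thick] (0,0.5)--(0.5,0);
\fill (0,0.5) circle (2pt) node[left]{$L^2L^\infty$};
\fill (0.25,0.25) circle (2pt) node[above right]{$L^4L^4$};
\fill (0.3333,0.1667) circle (2pt) node[above right]{$L^6L^3$};
\fill (0.3333,0) circle (2pt) node[below]{$L^\infty L^3$};
\draw[fill=white] (0.5,0) circle (2pt);
\node[below] at (0.5,0) {$L^\infty L^2$};
\end{tikzpicture}
\caption{The gray region follows from the $L^4L^4$ criterion, and the striped region was added in \cite{LS}. Theorem \ref{t:main} gives the closed triangle, less the vertex $L^\infty L^2$.}
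\label{fig}
\end{figure}

The same estimate handles the two kinds of Type-I blowup considered in \cite{LS}.

\begin{theorem}\label{t:typeI}
The conclusion of Theorem \ref{t:main} remains true if the assumption $u\in L^qL^p$ is replaced by either of the bounds
\[
|u(x,t)|\le\frac{C}{\sqrt{T-t}},\qquad |u(x,t)|\le\frac{C}{|x|}\qquad\text{on }\R^3\times(0,T).
\]
\end{theorem}

Here only the proof is new. The second case is in \cite[Theorem 1.2]{LS}. The first appears there under a restriction on the dimension of the singularity set, which was removed in \cite{LS2}; another proof is given in \cite{CL}. We do not address the further results of \cite{LS} on singularity sets of dimension below one, on singularities spread over time, or on fractional dissipation.

The idea is to let the heat equation carry $u(t)$ to time $T$. For most $t$ close to $T$ this costs little energy. The resulting field is controlled in $L^p$, where $p>2$, and by Duhamel's formula it is close to $u(T)$ in $L^r$ for some $r<2$. Interpolation between these two bounds shows that it cannot have much more energy than $u(T)$.

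The ingredients are classical. Duhamel's formula for weak solutions goes back to \cite{Leray}, and comparison with the heat flow is a standard device; see for instance \cite{SS}. Our use of H\"older's inequality on the nonlinear term is the one in \cite{Shinbrot}. Passing to a positive part, as in Lemma \ref{l:interp}, is familiar from the proofs of Scheff\'e's lemma and the Brezis--Lieb lemma \cite{BL}.

Section \ref{s:setup} reduces the problem to a lower bound on $\|u(T)\|_2$. Section \ref{s:proof} proves that bound and deduces both theorems.

\section{Setup}\label{s:setup}

Let $\langle\cdot,\cdot\rangle$ be the $L^2$ pairing and $\PP$ the Leray projection onto divergence-free fields. We use two standard facts. The heat semigroup $e^{\tau\Delta}$ is a contraction on every $L^a(\R^3)$. The operator $\PP$, being built from Riesz transforms, is bounded on $L^a(\R^3)$ for $1<a<\infty$ \cite[Chapters II--III]{Stein}.

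A weak solution $u\in C_w([0,T];L^2)\cap L^2H^1$ is divergence free and satisfies
\begin{equation}\label{e:weak}
\langle u(T),\psi(T)\rangle-\langle u(t),\psi(t)\rangle
=\int_t^T\Big(\langle u,\partial_s\psi+\nu\Delta\psi\rangle-\langle u\cdot\n u,\psi\rangle\Big)\,ds
\end{equation}
for every $t\in[0,T)$ and every divergence-free $\psi\in C^1([t,T];H^2)$. For smooth $\psi$ with compact support in space this is the definition, the endpoint values being supplied by weak continuity. The general case follows by density, because $u\cdot\n u\in L^1L^1$ and $H^2\subset L^\infty$.

Regularity on $[0,T)$ will be used only through the fact that \eqref{e:ee} holds for $t<T$. It shows that $\|u(t)\|_2$ decreases to a limit $L$ as $t\to T^-$, where
\[
L^2=\|u(0)\|_2^2-2\nu\int_0^T\|\n u\|_2^2\,ds .
\]
Weak continuity gives $\|u(T)\|_2\le L$. Thus, to obtain \eqref{e:ee} at $t=T$, it suffices to prove
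\begin{equation}\label{e:goal}
L\le\|u(T)\|_2 .
\end{equation}

\begin{remark}
For a strong solution, \eqref{e:ee} with $t<T$ comes from multiplying \eqref{e:NSE} by $u$. One may also read ``regular'' locally, to mean that $u$ is a Leray--Hopf solution with no singular point in $\R^3\times(0,T)$, in the sense of \cite{CKN} or in the Onsager sense of \cite{Shv}. The usual mollification argument \cite{DR,Shv} then gives
\[
\int|u(t)|^2\phi-\int|u(s)|^2\phi+2\nu\int_s^t\!\!\int|\n u|^2\phi
=\int_s^t\!\!\int\Big(\nu|u|^2\Delta\phi+(|u|^2+2\pi)\,u\cdot\n\phi\Big)
\]
for $\phi\in C_0^\infty(\R^3)$ and $0<s<t<T$. Take $\phi=\chi(\cdot/R)$ with $\chi=1$ near the origin. The right side is $O(1/R)$, since $u\in L^\infty L^2\cap L^3L^3$ and $\pi\in L^{3/2}L^{3/2}$. Letting $R\to\infty$, and then $s\to0$ using strong continuity at the initial time, we again obtain \eqref{e:ee} for $t<T$.
\end{remark}

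\section{Energy equality at the blowup time}\label{s:proof}

\subsection{An interpolation inequality}
We will have no $L^p$ bound on $u(T)$. The point of the following lemma is that only one of the two fields needs to lie in $L^p$.

\begin{lemma}\label{l:interp}
Let $2<p<\infty$ and $\frac1r=\frac12+\frac1p$. For vector fields $f,g\in L^2$ with $f\in L^p$ and $f-g\in L^r$,
\[
\|f\|_2\le\|g\|_2+\|f\|_p^{2/p}\,\|f-g\|_r^{1-2/p}.
\]
\end{lemma}

\begin{proof}
Put $w=(|f|-|g|)_+$. Then $|f|\le|g|+w$, so $\|f\|_2\le\|g\|_2+\|w\|_2$. Since $\frac12=\frac2p\cdot\frac1p+\big(1-\frac2p\big)\frac1r$, H\"older's inequality gives $\|w\|_2\le\|w\|_p^{2/p}\|w\|_r^{1-2/p}$. Finally, $w\le|f|$ and $w\le|f-g|$ pointwise.
\end{proof}

\subsection{Comparison with the heat flow}
Both theorems follow from one criterion.

\begin{proposition}\label{p:key}
Let $u\in C_w([0,T];L^2)\cap L^2H^1$ be a weak solution satisfying \eqref{e:ee} for all $t<T$. Suppose that for some $p\in(2,\infty)$ and $K<\infty$,
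\begin{equation}\label{e:hyp}
\int_{T-h}^T\|u(t)\|_p^2\,dt\le K^2h^{2/p}\qquad\text{for all }h\in(0,T).
\end{equation}
Then \eqref{e:ee} holds at $t=T$.
\end{proposition}

\begin{proof}
Let $\frac1r=\frac12+\frac1p$, so that $1<r<2$. Below, $C$ depends only on $p$. For $h\in(0,T)$ write
\[
I=(T-h,T),\qquad M=\|u\|_{L^2(I;L^p)},\qquad D=\|\n u\|_{L^2(I;L^2)} .
\]
Take any $t\in I$ with $u(t)\in H^1\cap L^p$, and set $v=e^{\nu(T-t)\Delta}u(t)$. Then
\begin{equation}\label{e:heat}
\|v\|_p\le\|u(t)\|_p,\qquad \|u(t)-v\|_2\le\sqrt{\nu h}\,\|\n u(t)\|_2 .
\end{equation}
The second bound follows from Plancherel's theorem and the inequality $1-e^{-a}\le\sqrt a$, $a\ge0$.

Next, let $\varphi$ be any vector field in $C_0^\infty(\R^3)$, and use $\psi(s)=e^{\nu(T-s)\Delta}\PP\varphi$ in \eqref{e:weak}. We have $\partial_s\psi+\nu\Delta\psi=0$, and $u(T)$ and $v$ are divergence free. This yields Duhamel's formula in the form
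\[
\langle v-u(T),\varphi\rangle=\int_t^T\langle u\cdot\n u,\psi\rangle\,ds .
\]
Here $\|u\cdot\n u\|_r\le\|u\|_p\|\n u\|_2$ and $\|\psi(s)\|_{r'}\le C\|\varphi\|_{r'}$, where $r'$ is conjugate to $r$. By duality and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:duhamel}
\|v-u(T)\|_r\le C\int_t^T\|u\|_p\|\n u\|_2\,ds\le CMD .
\end{equation}

Apply Lemma \ref{l:interp} with $f=v$ and $g=u(T)$. Together with \eqref{e:heat} and \eqref{e:duhamel}, it gives, for almost every $t\in I$,
\[
L\le\|u(t)\|_2\le\|u(T)\|_2+\sqrt{\nu h}\,\|\n u(t)\|_2+C\|u(t)\|_p^{2/p}(MD)^{1-2/p}.
\]
Now average over $t\in I$. By H\"older's inequality, the mean of $\|\n u(t)\|_2$ is at most $h^{-1/2}D$, and the mean of $\|u(t)\|_p^{2/p}$ is at most $h^{-1/p}M^{2/p}$. Since $h^{-1/p}M\le K$ by \eqref{e:hyp}, we arrive at
\[
L\le\|u(T)\|_2+\sqrt\nu\,D+CK\,D^{1-2/p}.
\]
As $h\to0$ we have $D\to0$, because $\n u\in L^2L^2$. Since $p>2$, this proves \eqref{e:goal}.
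\end{proof}

\subsection{Proof of the main result}
Assume \eqref{e:pq}, and note that $q\ge2$. If $p<\infty$, H\"older's inequality in time gives
\[
\int_{T-h}^T\|u\|_p^2\,dt\le h^{1-2/q}\|u\|_{L^qL^p}^2\le h^{2/p}\,T^{1-2/p-2/q}\|u\|_{L^qL^p}^2,
\]
which is \eqref{e:hyp}. If $p=\infty$, then $u\in L^2L^\infty$. The inequality $\|u\|_4^2\le\|u\|_2\|u\|_\infty$ then puts $u$ in $L^4L^4$, a case just treated. Proposition \ref{p:key} completes the proof of Theorem \ref{t:main}. \qed

\subsection{Type-I singularities}
Under the first bound in Theorem \ref{t:typeI},
\[
\|u(t)\|_4^2\le\|u(t)\|_2\|u(t)\|_\infty\le C\|u(0)\|_2\,(T-t)^{-1/2},
\]
so \eqref{e:hyp} holds with $p=4$. Under the second bound,
\[
\int_{\R^3}|u(t)|^{5/2}\,dx\le C^{5/2}\int_{|x|<1}|x|^{-5/2}\,dx+C^{1/2}\|u(0)\|_2^2,
\]
so $u\in L^\infty L^{5/2}$ and Theorem \ref{t:main} applies. This proves Theorem \ref{t:typeI}. \qed

\begin{remark}
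Condition \eqref{e:hyp} also holds whenever $\|u(t)\|_p\le C(T-t)^{\frac1p-\frac12}$ for some $p\in(2,\infty)$. For $p>4$, energy equality at this rate was proved by Cheskidov and Luo \cite{CL}, who allow the weaker norm $B^0_{p,\infty}$ in place of $L^p$.
\end{remark}

\end{document}
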